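# Semiclassical scalar products in generalized models with $SU(N)$-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the scalar product of two nested Bethe vectors with a macroscopic number of roots, for every $N$ and for small filling fractions. Neither vector needs to be on-shell, and no determinant formula is used. The result is written in terms of a matrix Riemann–Hilbert problem, in which a classical monodromy matrix is factorized in two ways into a triangular matrix and pseudo-reflections. It gives the logarithm of the scalar product up to a bounded error. The asymptotics of Reshetikhin's $SU(3)$ partition function is a special case.

## 1. Introduction

Form factors and correlation functions of Bethe-solvable models are assembled from scalar products, and most physical questions concern states with many roots. One therefore wants to know how a scalar product behaves as the number $n$ of roots grows. A basic regime is Sutherland's [1], where $n$, the length of the chain and the rapidities are all of the same large order. It describes classical spin waves, and heavy operators in $\mathcal N=4$ Yang–Mills theory [2].

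For $SU(2)$ the exact formulae of Korepin [3] and Slavnov [4] give access to this limit when one vector is on-shell. The exponent is a contour integral of a dilogarithm, found by Gromov, Sever and Vieira [5] and by Kostov [6]. The next term is due to Bettelheim and Kostov [7].

In higher rank the general scalar product is known as a sum over partitions [8, 11]. For $SU(3)$ its coefficients were evaluated by Wheeler [9], who also obtained determinants when one set of roots is infinite. Determinants exist in some other special cases [12, 13], but are conjectured not to exist in general [10]. Foda, Jiang, Kostov and Serban [14] took the semiclassical limit in the degenerate case of [9], and named the lack of a closed formula as the main obstacle to going further. We know of no asymptotic formula for the general nested scalar product, nor for two off-shell $SU(2)$ vectors.

Theorem 1 below gives such a formula. It holds for all $N$, and to all orders in the filling fractions provided these are small. The roots may form several clusters, subject to a finite-dimensional steepest descent condition, for which we give explicit criteria. The argument has four steps. **1.** We expand the scalar product in connected clusters of roots, and bound the clusters. **2.** We show that tree-like clusters turn the Yang–Baxter relations into a factorization problem for ordinary matrices. **3.** We evaluate the sum over trees from the solution of that problem. **4.** We recover the scalar product from the sum over trees by a saddle point integral of fixed dimension.

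Several ideas have precedents. Kazama, Komatsu and Nishimura [15] derived semiclassical $SU(2)$ structure constants from a monodromy relation. Riemann–Hilbert problems solve two-time boundary problems in large deviation theory [16, 17]. Step **4** combines the saddle point treatment of permanents [18] with the Kirkwood–Salsburg recursion for polymers [19].

Section 2 fixes the model, and Section 3 states the theorem. Sections 4–6 contain the proof, and Section 7 discusses its scope. Appendix A treats the steepest descent condition.

## 2. Generalized $SU(N)$ models

### 2.1. Monodromy matrix

Let $r=N-1$ and $\epsilon>0$. With $\mathsf P$ the permutation of $\mathbb C^N\otimes\mathbb C^N$, put
$$R(x,y)=1+g(x,y)\mathsf P,\qquad g(x,y)=\frac{\epsilon}{x-y}.$$
The monodromy matrix satisfies
$$R_{12}(x,y)T_1(x)T_2(y)=T_2(y)T_1(x)R_{12}(x,y).\tag{1}$$
The pseudo-vacua obey $\langle0|0\rangle=1$ and
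$$T_{kk}(z)|0\rangle=a_k(z)|0\rangle,\quad \langle0|T_{kk}(z)=a_k(z)\langle0|,\quad T_{kl}(z)|0\rangle=0=\langle0|T_{lk}(z)\quad(k>l).$$
These rules determine the vacuum expectation of any product of entries $T_{k_il_i}(x_i)$. It is linear in each vector $(a_1(x_i),\dots,a_N(x_i))$, with coefficients rational in the $x_i$ and $\epsilon$. Dividing all rapidities by $\epsilon$ gives the conventions of [9].

### 2.2. Bethe vectors and scalar product

Let $x_1,\dots,x_n$ be roots of types $s(1)\le\dots\le s(n)$ in $\{1,\dots,r\}$, each with its own auxiliary space. For a further space $0$ define
$$\mathcal R_s(z)=\overleftarrow{\prod_{s(j)=s}}R_{0j}(z,x_j),\qquad \bar{\mathcal R}_s(z)=\overrightarrow{\prod_{s(j)=s}}R_{0j}(x_j,z),\qquad T_0^{(s)}=T_0\mathcal R_1\cdots\mathcal R_{s-1}.$$
Each $T^{(s)}$ satisfies (1). The nested Bethe vector [20, 21] is $\mathbb B|0\rangle$, where
$$\mathbb T=\overrightarrow{\prod_i}\,T_i^{(s(i))}(x_i),\qquad \mathbb B=\langle s(1),\dots,s(n)|\,\mathbb T\,|s(1)+1,\dots,s(n)+1\rangle .$$
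It is symmetric in the roots of each type [21]. Let $\mathbb C$ be the image of $\mathbb B$ under the anti-automorphism $T_{kl}\mapsto T_{lk}$. The scalar product is
$$S=\langle0|\,\mathbb C(\{x^C\})\,\mathbb B(\{x^B\})\,|0\rangle .$$
For $N=3$ this is the unnormalized scalar product of [8, 9]. It vanishes unless the set of roots is *neutral*, meaning that the two vectors have equally many roots of each type.

### 2.3. Exchange relations

**Lemma 1.**

(a) We have $\bar{\mathcal R}_s\mathcal R_s=\prod_{s(j)=s}(1-g(z,x_j)^2)$, and
$$\prod_j\big(1-g(z,x_j)^2\big)\;T_0\,\mathbb T=\bar{\mathcal R}_1\cdots\bar{\mathcal R}_r\;\mathbb T\,T_0\;\mathcal R_1\cdots\mathcal R_r .$$

(b) Adding a root $z$ of type $s$, with space $0$, replaces $\mathbb T$ by $\bar{\mathcal R}_{s+1}\cdots\bar{\mathcal R}_r\,\mathbb T\,T_0\,\mathcal R_1\cdots\mathcal R_{s-1}$.

(c) Let $L$ solve (1) in a new quantum space, and put $\mathcal L_s=\overrightarrow{\prod}_{s(j)=s}L_j(x_j)$. Replacing $T$ by $LT$ replaces $\mathbb T$ by $\mathcal L_1\cdots\mathcal L_r\mathbb T$. Replacing $T$ by $TL$ replaces it by $\mathbb T\mathcal L_r\cdots\mathcal L_1$.

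*Proof.* (a) The first identity is unitarity of $R$. Group the factors by type, $\mathbb T=\mathbb T_1\cdots\mathbb T_r$. Repeated use of (1) gives $\mathbb T_sT_0^{(s+1)}=\mathcal R_sT_0^{(s)}\mathbb T_s$, and $\mathcal R_s$ commutes with $\mathbb T_1,\dots,\mathbb T_{s-1}$. Hence $\mathbb TT_0^{(r+1)}=\mathcal R_r\cdots\mathcal R_1T_0\mathbb T$.

(b) Put $z$ last among the roots of type $s$. The factor of a later root $i$ acquires $R_{i0}(x_i,z)$ directly after $T_i^{(s)}$. By (1), $T_0^{(s)}$ times this factor equals $R_{i0}T_i^{(s(i))}T_0^{(s)}$. The $R_{i0}$ then commute to the left.

(c) In the first case each $L_j$ commutes to the left. In the second, write $\mathbb T=T_1\cdots T_n\mathbf R$, with $\mathbf R$ a product of $R$-matrices. Relation (1) for $L$ gives $\mathcal L_1\cdots\mathcal L_r\mathbf R=\mathbf R\mathcal L_r\cdots\mathcal L_1$. ∎

## 3. The semiclassical limit

### 3.1. Distribution of the roots

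Each vector has $n$ roots, the whole set is neutral, and $\alpha=\epsilon n$ is the total filling. The Sutherland limit is $n\to\infty$ at fixed $\alpha$.

Let $\Omega$ be a finite union of discs with disjoint closures, and let $\Gamma$ be its positively oriented boundary. The $a_k$ are holomorphic near $\bar\Omega$. On each closed disc, each $a_k$ is either zero-free or identically zero. In the latter case we set $a_k'/a_k=0$.

The roots of type $s$ in the two vectors form the *families* $B_s$ and $C_s$. Each family is assigned some of the discs. Two families of the same vector never share a disc, but a $B$-family and a $C$-family may. A *cell* $c$ is a family together with one of its discs. It has centre $z_c$ and contains $n_c$ roots.

Fix target proportions $\nu_c>0$. Their sums over the cells of $B_s$ and of $C_s$ have a common value $\nu^{(s)}$, with $\sum_s\nu^{(s)}=1$. Put
$$K_s(x,y)=\frac{a_s(x)a_{s+1}(y)-a_s(y)a_{s+1}(x)}{y-x}.$$

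We treat two settings. Each comes with a polynomial $V_\circ$ in variables $y_c$, and with scale factors $D_c$.

**(A) General eigenfunctions.** The cells are arbitrary, $D_c=\sqrt\alpha$, and
$$V_\circ(y)=\sum_{s}\ \sum_{c\in B_s,\ c'\in C_s}K_s(z_c,z_{c'})\,y_cy_{c'} .$$

**(B) The fundamental chain.** Here $a_2=\dots=a_N=1$. (A diagonal twist only rescales the Bethe vectors.) The families $B_s$ and $C_s$ have one cell each, $c_s$ and $c'_s$, and $K_1(z_{c_1},z_{c'_1})\neq0$. We put $D_c=\sqrt\alpha$ for type 1 and $D_c=1$ otherwise, and
$$V_\circ(y)=\sum_s\kappa_s\prod_{j\le s}y_{c_j}y_{c'_j},\qquad \kappa_s=\frac{K_1(z_{c_1},z_{c_1'})}{\prod_{j=2}^s(z_{c_j}-z_{c_{j-1}})(z_{c'_j}-z_{c'_{j-1}})}.$$

### 3.2. Choice of saddle point

Let $d$ be the number of cells, and put $F(y)=V_\circ(y)-\sum_c\nu_c\log y_c$. The group $(\mathbb C^*)^r$ acts by scaling the variables of $B_s$ and of $C_s$ inversely. The function $\operatorname{Re}F$ descends to $\mathcal X=(\mathbb C^*)^d/(\mathbb C^*)^r$.

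**Condition (SD).** The compact torus of $\mathcal X$ is homologous to a cycle $\gamma$ on which $\operatorname{Re}F$ is maximal at a single point $y^*$, a critical point of $F$. Near $y^*$, $\gamma$ is a non-zero multiple of a smooth submanifold, along which the maximum is non-degenerate.

**Proposition 1.** Condition (SD) holds in setting (B) if $\nu^{(1)}>\dots>\nu^{(r)}$. It holds in setting (A) if, for each $s$, the matrix $K=(K_s(z_c,z_{c'}))$ satisfies one of the following.

1. Its entries become positive after rescaling rows and columns. This is automatic if they are non-zero and $B_s$ or $C_s$ has one cell.
2. All its minors are non-zero, the $\nu_c$ are rational, and the type $s$ part of $F$ has non-degenerate critical points whose critical values have distinct real parts.

The proof is in Appendix A. We fix a representative of $y^*$, with $y^*_{c_s}=y^*_{c'_s}$ in setting (B).

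### 3.3. The factorization problem

Let $\rho$ be the measure with mass $\epsilon$ at each root. The resolvents of $B_s$ and $C_s$ are
$$G_s(z)=\int_{B_s}\frac{d\rho(x)}{z-x},\qquad \tilde G_s(z)=\int_{C_s}\frac{d\rho(x)}{z-x}.$$
We seek $N\times N$ matrices with the following properties.

1. $P_s(z)$ and $Q_s(z)$ are holomorphic away from the roots in $B_s$, and equal $1$ at infinity. $P_s$ differs from $1$ only in column $s$, and $Q_s$ only in row $s+1$. Moreover $(P_s)_{ss}=e^{-G_s}$ and $(Q_s)_{s+1,s+1}=e^{G_s}$.
2. $U(z)$ is holomorphic near $\bar\Omega$ and upper triangular, with diagonal $a=\operatorname{diag}(a_k)$.
3. $\tilde P_s,\tilde Q_s,\tilde U$ satisfy the same conditions with $C_s$ and $\tilde G_s$.
4. The following two products agree, and are holomorphic in $\Omega$:
$$P_1\cdots P_r\,U\,Q_1\cdots Q_r=\big(\tilde P_1\cdots\tilde P_r\,\tilde U\,\tilde Q_1\cdots\tilde Q_r\big)^{\mathrm t}.\tag{2}$$

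Given a solution, define on the cells of $B_s$ the holomorphic function
$$b=\big(P_{s+1}\cdots P_r\,U\,Q_1\cdots Q_{s-1}\big)_{s,s+1}.\tag{3}$$
On the cells of $C_s$ define $b$ in the same way from the tilded matrices. Let $\Delta_k$ be the leading principal $k\times k$ minor of
$$\Pi=\big((\tilde Q_1\cdots\tilde Q_r)^{\mathrm t}\big)^{-1}P_1\cdots P_r,$$
with $\Delta_0=1$. Call a solution *$\eta_0$-small* if $P_s-1$, $Q_s-1$, $U-a$ and their tilded versions are bounded by $\eta_0$ on $\Gamma$.

### 3.4. The asymptotic formula

**Theorem 1.** Consider setting (A) under condition (SD), or setting (B) with all ratios $\nu^{(s+1)}/\nu^{(s)}$ below a constant depending only on $\Omega$ and $a_1$. There exist $\eta_0,\eta,\delta>0$ such that the following holds whenever
$$n\ge1/\delta,\qquad \alpha\le\delta,\qquad |n_c/n-\nu_c|\le\delta,\qquad |x-z_c|\le\delta\ \text{ for each root $x$ of each cell $c$}.$$

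(i) The factorization problem has an $\eta_0$-small solution with
$$\Big|\frac{D_c\,y_c^*\,b(x)}{\alpha\,\nu_c}-1\Big|\le\eta\quad\text{for each root $x$ of each cell $c$}.\tag{4}$$
It is unique up to conjugation by a constant diagonal matrix (by its inverse for the tilded matrices).

(ii) With $x$ running over all $2n$ roots,
$$\boxed{\;S=n^{\frac{N-1}2}\prod_xb(x)\,\exp\left(\sum_x\frac{x\,b'(x)}{b(x)}+\frac1\epsilon\sum_{k=1}^N\oint_\Gamma\frac{z\,a_k'}{a_k}\log\frac{\Delta_k}{\Delta_{k-1}}\,\frac{dz}{2\pi i}+O(1)\right).}\tag{5}$$
The $O(1)$ term is bounded uniformly in $n$, $\epsilon$ and the roots. In particular $S\ne0$.

The proof is also uniform when the $a_k$ (in setting (B), only $a_1$) are multiplied by holomorphic factors $1+O(\delta)$.

### 3.5. Special cases

**Reshetikhin's partition function.** Take $N=3$ and four separate discs, with $B_1=\{\lambda\}$, $C_1=\{w\}$, $B_2=\{v\}$, $C_2=\{\mu\}$. Let $a_1=0$ on the disc of $\{\lambda\}$ and $a_3=0$ on the disc of $\{\mu\}$, and let all other values of the $a_k$ be $1$. A single term of the sum formula [8, 9] survives, namely $Z(\{\lambda\},\{\mu\}|\{w\},\{v\})$. Case 1 of Proposition 1 applies, and the contour integral in (5) vanishes. Therefore
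$$Z(\{\lambda\},\{\mu\}|\{w\},\{v\})=n\prod_xb(x)\,\exp\Big(\sum_x\frac{xb'(x)}{b(x)}+O(1)\Big).$$

**On-shell vectors.** The theorem does not use the Bethe equations, so it covers any solution of them whose roots lie as prescribed. Such solutions do occur. In setting (A), suppose that $a_s/a_{s+1}=1+\kappa(z-z_c)$ on each cell $c$ of $B_s$, with $\kappa>0$. Place its roots at $z_c+\epsilon\xi-1/\kappa$, where $\xi$ runs over the zeros of the Charlier polynomial of degree $n_c$ and parameter $1/(\kappa\epsilon)$. By the three-term recurrence they lie within $\alpha+2\sqrt{\alpha/\kappa}$ of $z_c$. The Charlier difference equation gives the Bethe equations up to the factors coupling different cells. These factors are $1+O(\alpha)$ and can be absorbed in $a_s$.

**A check.** Take $N=2$, $a_1=1+H/z$ and $a_2=1$. The solution has $b=\beta/z$ on $B_1$ and $b=\tilde\beta/z$ on $C_1$, with $\beta\tilde\beta=\alpha(H-\alpha)$ and $\Delta_1(-H)=H/(H-\alpha)$. Formula (5) then reproduces Stirling's approximation to the exact value $S=n!\prod_{j=0}^{n-1}(H/\epsilon-j)\prod_x(\epsilon/x)$.

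## 4. Cluster expansion

Below, $C$ denotes constants depending only on the fixed data. We always take $\delta$ smaller than a quarter of every radius.

### 4.1. Connected parts

For a finite set $A$ of roots, lying anywhere in their closed discs, let $S(A)$ be the scalar product formed from them. Define $w_\epsilon$ recursively by the sum over set partitions
$$S(A)=\sum_{\pi}\ \prod_{A'\in\pi}\epsilon^{|A'|-1}w_\epsilon(A').\tag{6}$$

**Lemma 2.** If $|A|=m$, then $w_\epsilon(A)$ is holomorphic in the roots and in $\epsilon$ for $|\epsilon|\le1/(Cm)$. There it satisfies $|w_\epsilon(A)|\le C^mm!$.

*Proof.* **1.** It suffices to treat zero-free $a_k$. Indeed, if $a$ is replaced by $1+\tau(a-1)$, then $w_\epsilon(A)$ is a polynomial of degree at most $m$ in $\tau$. A bound for $|\tau|\le\tau_0$ gives a bound at $\tau=1$ at the cost of a factor $\tau_0^{-m}$.

**2.** Take closely spaced points $\theta_j$ on circles slightly larger than $\Gamma$. Consider the chain
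$$T(z)=\prod_j\Big(1+\frac{\epsilon}{z-\theta_j}\sum_{k,l}e_{kl}\otimes E^{(j)}_{lk}\Big),$$
where site $j$ carries the Verma module of highest weight $h^{(j)}$, with
$$\epsilon h_k^{(j)}=-\frac{\theta_{j+1}-\theta_j}{2\pi i}\log a_k(\theta_j).$$
Then $\sum_j\|\epsilon h^{(j)}\|\le C$. By Cauchy's formula the eigenfunctions of the chain tend to the $a_k$ as the mesh tends to zero. By Section 2.1 and Vitali's theorem, it is enough to prove the bound uniformly for these chains.

**3.** At each site, write the vacuum expectation of an ordered product of generators as a sum over set partitions of products of cumulants. The order is kept within each block. Cumulants are polynomial in the highest weight and additive under tensor products, so they are linear in it. On the modules $\Lambda^k\mathbb C^N$ the generators have norm at most $1$, and a cumulant of order $\ell$ is at most $2^\ell\ell!$. Hence at site $j$ such a cumulant is at most $C2^\ell\ell!\,\|h^{(j)}\|$.

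**4.** Expand every $R$-matrix and every site factor. We obtain a sum of diagrams whose vertices are the roots. An edge is either a term $g\mathsf P$ joining two roots, or a cumulant at some site joining $\ell\ge1$ roots. With the $\epsilon h^{(j)}$ held fixed, an edge on $\ell$ roots is proportional to $\epsilon^{\ell-1}$.

Edges at the same site must be disjoint. This imposes no condition between different connected components, so the value of a diagram is the product of the values of its components. Thus $\epsilon^{m-1}w_\epsilon(A)$ is the sum of the connected diagrams.

**5.** Expand each edge in matrix units. The auxiliary space of each root then contributes $0$ or $1$. The $R$-matrices only join roots in different discs. So the absolute weights of all edges on a given set of $\ell$ roots sum to at most $C^\ell\ell!\,|\epsilon|^{\ell-1}$. At $|\epsilon|=1/(2Cm)$, the absolute sum of all diagrams is therefore at most
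$$\exp\Big(\sum_{\ell\ge1}\binom m\ell C^\ell\ell!\,|\epsilon|^{\ell-1}\Big)\le e^{2Cm}.$$
A connected diagram has order at least $m-1$ in $\epsilon$. Hence $w_\epsilon(A)$ is a polynomial in $\epsilon$, bounded by $(2Cm)^{m-1}e^{2Cm}$ on this disc. ∎

Write $w=w_\epsilon|_{\epsilon=0}$. It is the sum of the tree diagrams, those of order exactly $m-1$. After enlarging $C$, Schwarz's lemma gives $|w_\epsilon-w|\le\epsilon\,C^mm!$ for $\epsilon\le1/(Cm)$.

For a complex measure $\sigma$ on the disjoint union of the cells, put
$$V(\sigma)=\sum_{m\ge1}\frac1{m!}\int w\,d\sigma^{\otimes m},\qquad b(x;\sigma)=\frac{\delta V}{\delta\sigma(x)}=\sum_{m\ge0}\frac1{m!}\int w(\{x\}\cup\,\cdot\,)\,d\sigma^{\otimes m}.$$
Both series converge when the total variation $\|\sigma\|$ is small.

### 4.2. The leading clusters

By (6), $w_\epsilon(A)=0$ unless $A$ is neutral. Let $l_s$ be its number of roots in $B_s$.

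In setting (A), put $\deg A=\sum_sl_s$. The sets of degree one are pairs of the same type, and (1) gives $w_\epsilon(x,y)=K_s(x,y)$.

In setting (B), put $\deg A=l_1$. The sites above have highest weights $(h,0,\dots,0)$, and we may pass to their irreducible quotients. There the $E_{kk}$ with $k\ge2$ have non-negative eigenvalues. Hence $S(A)$, and so $w_\epsilon(A)$, vanishes unless $l_1\ge\dots\ge l_r$.

A contributing set of degree one then has one root of each type $1,\dots,s$ in each vector. Since $T_{kl}|0\rangle=\delta_{kl}|0\rangle$ for $k\ge2$, its Bethe vector is
$$\prod_{j=2}^sg(x_j,x_{j-1})\;T_{1,s+1}(x_1)|0\rangle .$$
At the centres of the cells this gives $w_\epsilon=\kappa_s$.

In both settings $|A|\le2r\deg A$ for contributing sets. Let $w_\circ$ be the weights of degree one, evaluated at the centres. Their generating function is $V_\circ(y)$, with $y_c=\sigma(c)$.

## 5. Solution of the factorization problem

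In this section $\sigma$ is a measure of small norm carried by the roots, and the masses are $\rho=b(\cdot\,;\sigma)\,\sigma$.

### 5.1. Probes and their classical values

A *probe* $O$ is an extra auxiliary line, with rapidity $z$ and open indices, inserted in $S(A)$. Call the result $S_O(A)$. Separating the roots that are connected to the probe gives
$$S_O(A)=\sum_{A'\subseteq A}\epsilon^{|A'|}\,w_O(A')\,S(A\setminus A').$$
The proof of Lemma 2 bounds $w_O$ in the same way, as long as $z$ stays a fixed distance from the roots that the probe crosses. So the *classical value*
$$[O]=\sum_{m\ge0}\frac1{m!}\int w_O\big|_{\epsilon=0}\,d\sigma^{\otimes m}$$
converges, and differs from its $m=0$ term by $O(\|\sigma\|)$.

Classical values are multiplicative. To see this, cut a probe into $k$ consecutive segments and treat them as separate vertices. Take a diagram on $m$ roots in which every component contains a segment. If there are $k'$ components, its order is at least $m+k-k'$. Order $m$ is reached only when each segment lies in its own tree. Hence
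$$[O_1\cdots O_k]=[O_1]\cdots[O_k].\tag{7}$$

Similarly, the scalar insertion $\prod_x(1+\epsilon\phi(x))$ has classical value $\exp\int\phi\,d\rho$. This is because each root joined to the probe carries an independent tree, with generating function $b(x;\sigma)\,d\sigma(x)$. The insertion $\prod(1-g^2)$ has classical value $1$.

### 5.2. Existence and uniqueness

In the $B$-vector, let $P_s$ be the classical value of $\bar{\mathcal R}_s$ placed to the left of $\mathbb T$. Let $Q_s$ be that of $\mathcal R_s$ placed to its right, and $U$ that of $T_0$ placed next to $|0\rangle$. Define $\tilde P_s,\tilde Q_s,\tilde U$ from the $C$-vector through the anti-automorphism.

**Lemma 3.** Assume the hypotheses of Theorem 1. There are $\eta_0,\eta_1>0$, depending only on $\Omega$ and $a$, such that the following holds for $\|\sigma\|\le\eta_1$. These matrices form an $\eta_0$-small solution of the factorization problem with masses $\rho$, and the function (3) equals $b(z;\sigma)$. Conversely, take any $2\eta_0$-small solution, with any masses $\rho'$, such that $b\neq0$ at the roots and $\rho'/b=\sigma$. Then it is this solution.

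*Proof.* **1.** Let $\bar{\mathcal R}_s$ act on the covector $\langle s,\dots,s|$. The index of the probe either stays fixed or becomes $s$. If it starts as $s$, the result is the scalar $\prod_j(1-g(z,x_j))$. So $P_s$ has the required shape, and $(P_s)_{ss}=e^{-G_s}$. The same argument with $|s+1,\dots,s+1\rangle$ applies to $Q_s$. The shape of $U$ follows from the vacuum rules.

By Lemma 1(a) and (7), both sides of (2) equal the classical value of $T_0(z)$ inserted between $\mathbb C$ and $\mathbb B$. This probe crosses no root, so its value is holomorphic near $\bar\Omega$, as is $U$. Lemma 1(b) and (7) identify (3) with $b(z;\sigma)$. It remains to continue $P_s$ and $Q_s$ up to the roots, and to prove uniqueness.

**2.** Consider any solution with $b\ne0$ at the roots and masses $b\sigma$. Write $P_s=1+p\,e_s^{\mathrm t}$, $Q_s=1+e_{s+1}q^{\mathrm t}$ and $G=G_s$. In the discs of $B_s$, the matrix $X=P_{s+1}\cdots P_rUQ_1\cdots Q_{s-1}$ is holomorphic. By property 4, so is $P_sXQ_s$. Its row $s$ and column $s+1$ show that
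$$e^{-G}(X_{sl}+b\,q_l)\quad\text{and}\quad e^{G}(X_{k,s+1}+b\,p_k)\quad\text{are holomorphic.}$$
Now $G=b\Sigma-H$, where
$$\Sigma(z)=\int_{B_s}\frac{d\sigma(x)}{z-x},\qquad H(z)=\int_{B_s}\frac{b(z)-b(x)}{z-x}\,d\sigma(x),$$
and $H$ is holomorphic in these discs. The function
$$Y_l=e^{-G}q_l+e^HX_{sl}\,\frac{e^{-b\Sigma}-1}{b}$$
is holomorphic away from the roots, and $bY_l$ is holomorphic. Hence $Y_l$ is holomorphic.

Let $[h]_-(z)=\oint\frac{h(\zeta)}{z-\zeta}\frac{d\zeta}{2\pi i}$, taken over the circles of half radius in the discs of $B_s$, with $z$ outside them. Since $e^{-G}q_l$ vanishes at infinity, we obtain the first of the equations
$$e^{-G}q_l=-\Big[e^{H}X_{sl}\,\frac{e^{-b\Sigma}-1}{b}\Big]_-,\qquad e^{G}p_k=-\Big[e^{-H}X_{k,s+1}\,\frac{e^{b\Sigma}-1}{b}\Big]_-.\tag{8}$$
The second follows in the same way, as do the tilded versions. The quotients in (8) are entire functions of $b$.

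**3.** The classical values also satisfy (8). Regard them as power series in the masses of $\sigma$. The coefficients of $Y_l$ are meromorphic, with poles only at the roots, and those of $bY_l$ are holomorphic.

By Section 4.2, the lowest homogeneous part of $b(z;\sigma)$ comes from clusters of degree one. When $z$ is a root, this part is a non-zero polynomial in the masses, because $\partial V_\circ/\partial y_c\ne0$ at $y^*$ and $\delta$ is small. If $Y_l$ had a pole, its lowest singular homogeneous part would therefore produce a pole in $bY_l$. So (8) holds term by term, and hence for the convergent sums. Shrinking the contours in (8) continues $P_s$ and $Q_s$ to the complement of the roots.

**4.** Take two small solutions with the same $\sigma$. Let $\delta_1$ be the largest difference on $\Gamma$ between their matrices $P,Q,\tilde P,\tilde Q$, and let $\delta_2$ be the largest between their $U,\tilde U$. The maximum principle controls $X$, $b$ and $H$ on the smaller circles, so (8) gives
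$$\delta_1\le C\|\sigma\|(\delta_1+\delta_2).$$
The off-diagonal parts of $U$ and $\tilde U^{\mathrm t}$ occupy different entries, so (2) gives
$$\delta_2\le C\delta_1+C\eta_0\delta_2.$$
For small $\eta_0$ and $\eta_1$, both differences vanish. ∎

### 5.3. Evaluation of the sum over trees

**Lemma 4.** For this solution,
$$V(\sigma)-\int d\rho=\int x\,b'(x)\,d\sigma(x)+\sum_{k=1}^N\oint_\Gamma\frac{z\,a_k'}{a_k}\log\frac{\Delta_k}{\Delta_{k-1}}\,\frac{dz}{2\pi i}.$$

*Proof.* Replace $T$ by $LT$, where $L$ is a site at $\theta\in\Gamma$ carrying $\Lambda^k\mathbb C^N$. We regard the new site as a probe, and compute its classical value in two ways.

The site multiplies $a_1,\dots,a_k$ by $1+\epsilon/(z-\theta)$. By (6), its classical value is $e^{\delta V}$. Here $\delta V$ is the derivative of $V$ along the variation $\delta\log a_l=1/(z-\theta)$, $l\le k$.

For the second computation take $k=1$ first, so that $\mathcal L_s=\bar{\mathcal R}_s(\theta)$. By Lemma 1(c) and (7), the $B$-vector contributes $P_1\cdots P_r$. The anti-automorphism exchanges $LT$ and $TL$. Also $\bar{\mathcal R}_s$ placed to the right of $\mathbb T$ has classical value $\tilde Q_s^{-1}$, by Lemma 1(a). So the $C$-vector contributes $(\tilde Q_r^{-1}\cdots\tilde Q_1^{-1})^{\mathrm t}$, and the total is $\Pi(\theta)$.

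A site carrying $(\mathbb C^N)^{\otimes k}$ differs from $k$ parallel probes by terms of order $\epsilon^2$ at a single crossing. Such terms do not occur in trees, so its classical value is $\Pi^{\otimes k}$. The matrix element on $e_1\wedge\dots\wedge e_k$ is $\Delta_k$. Thus $\delta V=\log\Delta_k(\theta)$.

By Cauchy's formula, a general holomorphic variation gives
$$\delta V=-\sum_k\oint_\Gamma\delta\log a_k\;\log\frac{\Delta_k}{\Delta_{k-1}}\,\frac{dz}{2\pi i}.\tag{9}$$

Finally, $S$ is invariant under $(x,\epsilon,a(z))\mapsto(\tau x,\tau\epsilon,a(z/\tau))$. So $w(A)$ is homogeneous of degree $1-|A|$ under this dilation. Differentiating at $\tau=1$ and summing against $\sigma$ gives
$$\int xb'\,d\sigma+\delta V=V-\int b\,d\sigma,\qquad \delta\log a_k=-za_k'/a_k .$$
Substituting (9) proves the lemma. ∎

## 6. Summation over partitions

### 6.1. An integral of fixed dimension

Write $\alpha^{\deg A-1}w_\epsilon(A)=w_\circ(A)+w^\epsilon_\bullet(A)$, and define $w_\bullet$ in the same way from $w$. By Section 4, for $|A|=m$ we have
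$$|w_\bullet|\le\lambda^mm!,\qquad |w_\bullet^\epsilon|\le\lambda^mm!,\qquad |w_\bullet^\epsilon-w_\bullet|\le\lambda^mm!/n,\tag{10}$$
the last two for $m\le2n$, where $\lambda\to0$ as $\delta\to0$. Indeed, in degree one these weights are $O(\delta)$. In higher degree we gain $\alpha^{\deg A-1}\le\alpha^{m/4r}$.

Let $V_\bullet$ and $b_\bullet$ be the generating functions of $w_\bullet$. Put $\hat V=V_\circ+V_\bullet$ and $\hat b=\delta\hat V/\delta\hat\sigma$. For $\sigma=D\hat\sigma$ we then have
$$V(\sigma)=\alpha\hat V(\hat\sigma),\qquad b=\alpha\hat b/D.\tag{11}$$
By (6),
$$S=\hat S\,\prod_x\frac{\alpha}{D_x},\qquad \hat S=\sum_\pi\prod_{A\in\pi}n^{1-|A|}\big(w_\circ(A)+w_\bullet^\epsilon(A)\big),$$
where $D_x=D_c$ for a root $x$ in the cell $c$.

Choose first the blocks that carry $w_\bullet^\epsilon$, and suppose that $n'_c$ roots remain in each cell $c$. Their partitions into blocks with weight $w_\circ$ contribute $\prod_cn_c'!\,n^{-n_c'}$ times the coefficient of $\prod_cy_c^{n'_c}$ in $e^{nV_\circ}$. Writing the factorials as Euler integrals gives the exact formula
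$$\hat S=\int_{\mathbb R_+^d}\prod_cn\,dt_c\oint\prod_c\frac{dy_c}{2\pi i\,y_c}\;e^{nV_\circ(y)-n\sum_ct_c}\prod_c\Big(\frac{t_c}{y_c}\Big)^{n_c}\,\Xi(y/t).\tag{12}$$
Here $\Xi(\phi)$ is the sum, over collections of disjoint sets of roots, of
$$\prod_An^{1-|A|}\,w_\bullet^\epsilon(A)\,\phi^A,\qquad \phi^A=\prod_{x\in A}\phi_x,$$
with $\phi_x=\phi_c$ on the cell $c$. By neutrality the integrand is invariant under $(\mathbb C^*)^r$. So the $y$-integral lives on $\mathcal X$, and may be taken over $\gamma$.

### 6.2. The polymer sum

Let $\omega$ be the measure with mass $1/n$ at each root.

**Lemma 5.** Fix $M$. If $\lambda$ is small enough, then $\Xi(\phi)=\exp(nJ(\phi)+O(1))$ uniformly for $|\phi_c|\le M$. Here
$$J=V_\bullet(\phi\psi\omega)+\int(\psi-1-\log\psi)\,d\omega,$$
and $\psi$ is the unique solution near $1$ of
$$1/\psi(x)=1+\phi_x\,b_\bullet(x;\phi\psi\omega).\tag{13}$$
The function $J$ is holomorphic in $\phi$ and is $O(\lambda)$.

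*Proof.* For a subset $Y$ of the roots, define $\Xi_Y$ and $\omega_Y$ by restriction, and put $\psi_Y(x)=\Xi_{Y\setminus x}/\Xi_Y$. Isolating the set that contains $x$ gives
$$\frac1{\psi_Y(x)}=1+\phi_x\sum_{A\subseteq Y\setminus x}n^{-|A|}\,w_\bullet^\epsilon(A\cup x)\,\phi^A\;\frac{\Xi_{(Y\setminus x)\setminus A}}{\Xi_{Y\setminus x}}.\tag{14}$$
The last ratio is a product of factors $\psi_{Y'}(x')$, one for each $x'\in A$, with $Y'\subsetneq Y$ and $|Y\setminus Y'|\le|A|$.

If these factors are bounded by $2$, then (10) bounds the second term of (14) by $\lambda M\sum_k(k+1)(4\lambda M)^k\le\frac12$. By induction on $|Y|$, we get $\Xi_Y\ne0$ and $|\psi_Y|\le2$.

The same estimates make (13) a contraction when $\omega$ is replaced by any positive measure of mass at most $2$. Its solution $\psi[\omega]$ is Lipschitz in that measure, in total variation.

Let $E=\max_{Y,x}|\psi_Y(x)-\psi[\omega_Y](x)|$, and compare (14) with (13) for $\omega_Y$. In a term with $|A|=k$ there are three discrepancies:

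1. Each factor $\psi_{Y'}(x')$ differs from $\psi[\omega_Y](x')$ by at most $E+Ck/n$.
2. The tuples with repeated roots, or containing $x$, have mass $O(k^22^k/n)$.
3. Replacing $w_\bullet^\epsilon$ by $w_\bullet$ costs the amount given in (10).

Summing over $k$ gives $E\le E/2+O(1/n)$. Hence $E=O(1/n)$.

Equation (13) says that $J$ is stationary in $\psi$. It follows that $\delta J/\delta\omega(x)=-\log\psi[\omega](x)$. So adding a root $x$ to $Y\setminus x$ changes $nJ$ by $-\log\psi_Y(x)+O(1/n)$, while it changes $\log\Xi$ by exactly $-\log\psi_Y(x)$. Adding the $2n$ roots one at a time proves the claim. ∎

### 6.3. Proof of Theorem 1

**1. Tails.** Choose $t_0$ small and $t_1$ large, and put $\bar t_c=\max(t_c,t_0)$. If all terms of $\Xi$ are replaced by their absolute values, then $\prod_ct_c^{n_c}\,\Xi(y/t)$ becomes a polynomial in $t$ with non-negative coefficients. By (10), for $y\in\gamma$ it is at most $\prod_c\bar t_c^{\,n_c}e^{O(\lambda)n}$.

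Therefore, once $\delta$ is small, the part of (12) outside $[t_0,t_1]^d$ is exponentially smaller than $e^{n\operatorname{Re}\Phi_\circ(\nu,y^*)}$, at a rate independent of $\delta$. Here
$$\Phi_\circ(t,y)=F(y)+\sum_c(\nu_c\log t_c-t_c).$$

**2. Laplace's method.** Lemma 5 applies on a fixed complex neighbourhood of $[t_0,t_1]^d\times\gamma$. There the integrand of (12) is $e^{n\Phi}$ times a holomorphic amplitude, whose modulus is bounded above and below, with
$$\Phi(t,y)=V_\circ(y)+\sum_c\Big(\frac{n_c}n\log\frac{t_c}{y_c}-t_c\Big)+J(y/t).$$
As $\delta\to0$, $\Phi$ tends uniformly to $\Phi_\circ$.

By (SD), $\operatorname{Re}\Phi_\circ$ has a unique and non-degenerate maximum on the cycle, at the critical point $(\nu,y^*)$. The Hessian of $\Phi_\circ$ there has negative definite real part on a subspace of middle dimension, so it is non-singular. Hence $\Phi$ has a unique critical point $(t,y)$ nearby.

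Translate a neighbourhood of the maximum by the small displacement to $(t,y)$, and interpolate to the rest of the cycle. On the new cycle, $\operatorname{Re}\Phi$ has its unique maximum at $(t,y)$, uniformly non-degenerate. There are $2d-r$ integrations and a prefactor $n^d$, so Laplace's method gives
$$\hat S=n^{r/2}\,e^{n\Phi(t,y)+O(1)}.$$

**3. The critical value.** Put $\phi=y/t$ and $\hat\sigma=\phi\psi\omega$. Equation (13) reads $b_\bullet\hat\sigma=(1-\psi)\omega$. The equations $\partial_t\Phi=\partial_y\Phi=0$ become
$$t_c=\int_c\psi\,d\omega,\qquad y_c\frac{\partial V_\circ}{\partial y_c}=t_c .$$
Thus $\hat\sigma(c)=y_c$ and $\hat b=1/(\phi\psi)$, that is,
$$\hat b\,\hat\sigma=\omega.\tag{15}$$
Substituting in $\Phi$ gives $e^{n\Phi}=e^{n(\hat V-2)}\prod_x\hat b(x)$. By (11), the measure $\sigma=D\hat\sigma$ satisfies $b\sigma=\rho$, with mass $\epsilon$ at each root, and
$$S=n^{r/2}\prod_xb(x;\sigma)\,\exp\Big(\frac1\epsilon\Big(V(\sigma)-\int d\rho\Big)+O(1)\Big).\tag{16}$$

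**4. Existence and the formula.** Condition (4) holds, because $\hat b=t_c/(y_c\psi)$ is close to $\nu_c/y_c^*$. Any $\sigma=\rho/b$ obeying (4), with $\eta\le\frac12$ and $\delta$ small, has $\|\sigma\|\le4\sum_cD_c|y_c^*|$.

In setting (A) this is $O(\sqrt\alpha)$. In setting (B), the critical point equations give $\kappa_s\prod_{j\le s}(y^*_{c_j})^2=\nu^{(s)}-\nu^{(s+1)}$, with $\nu^{(N)}=0$. So $(y^*_{c_s})^2=O(\nu^{(s)}/\nu^{(s-1)})$ for $s\ge2$. In both settings our hypotheses give $\|\sigma\|\le\eta_1$.

Lemma 3 now provides the solution in (i). Inserting Lemma 4 into (16) gives (5).

**5. Uniqueness.** Take any solution as in (i), and put $\sigma=\rho/b$. By Lemma 3 it consists of the classical values for this $\sigma$. Hence $\hat\sigma=\sigma/D$ solves (15). Define
$$y_c=\hat\sigma(c),\qquad t_c=y_c\,\partial V_\circ/\partial y_c,\qquad \psi=\hat\sigma/(\phi\omega),\qquad\phi=y/t.$$
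By (4), $(t,y)$ is near $(\nu,y^*)$ and $\psi$ is near $1$. Reversing step **3** shows that $\psi$ solves (13) and that $(t,y)$ is critical for $\Phi$.

For small $\eta$ this determines $\sigma$, up to an element of $(\mathbb C^*)^r$ near the identity. That element acts on solutions by diagonal conjugation, and the uniqueness part of Lemma 3 completes the proof. ∎

## 7. Discussion

Formula (5) shows that the large-$n$ behaviour of nested scalar products can be found without first summing them exactly. The exponent depends on the roots only through their distributions. It is determined by the matrix identity (2), which is the classical form of the Yang–Baxter relations in Lemma 1.

The link with [5, 6] can be seen formally, for continuous distributions of roots. Let $N=2$, and let the $B$-vector be on-shell, so that $a_1e^{-G}+a_2e^G$ is holomorphic in $\Omega$. The trace of (2) forces $qe^{-G}=-pe^G=:\beta$ for the lower left entries $q,p$ of $Q_1,P_1$. Its second row then gives
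$$a_2e^{\tilde G}-a_1e^{-G}=\tilde U_{12}\,\big(\beta^{-1}-\tilde p\,e^{\tilde G}\big).$$
This is a scalar Wiener–Hopf factorization of $1-(a_2/a_1)e^{G+\tilde G}$, the function whose logarithm appears on varying the dilogarithm formula. This comparison is not used in the proofs.

The theorem has four limitations.

1. It requires small filling fractions. We expect (5) to continue analytically until another solution of (2) takes over, but we have not proved this.
2. It requires a single dominant saddle. When several compete, one expects a sum of terms like (5).
3. Roots of different types in one vector must lie in different discs, which excludes stacks.
4. Roots may not approach poles of the $a_k$, which excludes the frozen roots used for three-point functions in [14].

The formulation of the factorization problem does not depend on the first two restrictions, and it is a natural starting point for removing them.

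## Appendix A. Proof of Proposition 1

In setting (A), $F$ is a sum of independent parts, one for each type. A product of cycles satisfying (SD) again satisfies it, so we may treat one type at a time.

**Positive coefficients.** In case 1, and in setting (B), a rescaling of the variables makes all coefficients of $V_\circ$ positive. The exponents of its monomials generate the character lattice of $\mathcal X$. The vector $\nu$ is a combination of these exponents with strictly positive coefficients. These coefficients are $\nu_c\nu_{c'}/\nu^{(s)}$ in case 1, and $\nu^{(s)}-\nu^{(s+1)}$ in setting (B).

On the positive real part of $\mathcal X$, $F$ is therefore a strictly convex and proper function of $\log y$. Let $y^*$ be its minimum, and let $\gamma$ be the compact torus through $y^*$. On $\gamma$, $\operatorname{Re}F$ is maximal exactly where all the monomials are positive. This happens only at $y^*$, and the maximum is non-degenerate.

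**Case 2.** We use the Morse-theoretic choice of contour familiar from [23]. Give $\mathcal X$ the complete flat metric in the coordinates $\log y$.

We first check the Palais–Smale condition for $\operatorname{Re}F$. Suppose that $y_c\,\partial V_\circ/\partial y_c\to\nu_c$ for all $c$ along some sequence, and consider the rank one matrices $(y_cy_{c'})$. If they were unbounded, a normalized limit $uv^{\mathrm t}\ne0$ would satisfy
$$u_c(Kv)_c=0,\qquad v_{c'}(K^{\mathrm t}u)_{c'}=0.$$
The submatrix of $K$ on the supports of $u$ and $v$ would then have both a left and a right kernel. This contradicts the assumption on the minors. So the matrices are bounded. Any limit $uv^{\mathrm t}$ satisfies the same equations with right-hand sides $\nu_c,\nu_{c'}\neq0$. It has no zero entries, so it lies in $\mathcal X$.

Let $\mathfrak m$ be the infimum of $\max\operatorname{Re}F$ over all cycles homologous to the torus. We claim that $\mathfrak m>-\infty$. Choose $n_0$ with all $n_0\nu_c$ integers, and put
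$$m_0=n_0\nu^{(s)},\qquad h=V_\circ^{m_0}\prod_cy_c^{-n_0\nu_c}.$$
This is a Laurent polynomial on $\mathcal X$, and its Newton polytope contains the origin in its interior. For such a polynomial, Duistermaat and van der Kallen [22] proved that the constant terms satisfy $\limsup_j|\operatorname{CT}(h^j)|^{1/j}>0$.

For $n=jn_0$, the normalized integral of $e^{nF}$ over the torus equals $n^{jm_0}\operatorname{CT}(h^j)/(jm_0)!$. Its $n$-th root therefore has a positive upper limit. On any homologous cycle the integral is $O(e^{n\max\operatorname{Re}F})$, which proves the claim.

By Morse theory under the Palais–Smale condition [24], $\mathfrak m$ is a critical value of $\operatorname{Re}F$. By assumption it belongs to a single non-degenerate critical point $y^*$. The sublevel set just above $\mathfrak m$ retracts onto a sublevel set just below it, with the descending disc of $y^*$ attached. So the torus is homologous to an integer multiple of this disc plus a chain lying strictly below $\mathfrak m$. The multiple is non-zero, by the definition of $\mathfrak m$. This is condition (SD). ∎
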